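\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\vp{\varphi}
\def\vpb{{\overline\varphi}}
\def\vt{\vartheta}
\def\om{\omega}
\def\ga{\gamma}
\def\Ga{\Gamma}
\def\da{\delta}
\def\pa{\partial}
\def\hn{\hat\nabla}
\def\cA{{\cal A}}

\begin{document}

\begin{titlepage}
\begin{center}
{\huge Linear and non-linear perturbations in a stable, duality-invariant bouncing Universe\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1.5cm}

\begin{abstract}
The regular pre-big bang backgrounds generated by a non-local dilaton potential are unstable at short wavelengths. We obtain the same backgrounds from a local, generally covariant, duality-invariant action, and prove that it has no ghost and no gradient instability. For a family of bounces depending on a free function we derive the large-scale tensor and scalar spectra in closed form, with an error bound. In four dimensions the two Bogoliubov coefficients differ only by the rescaling $k\to e^{-2/3}k$, whatever the shape of the bounce, and the tensor-to-scalar ratio tends to $48$. We also prove, without linearizing, that polarized plane gravi-dilaton waves of arbitrary amplitude cross the bounce smoothly.
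\end{abstract}
\end{titlepage}

In the pre-big bang scenario \cite{GV93} a phase of growing curvature precedes the decelerated expansion, and is related to it by a duality of the string effective action. The low-energy equations leave a singularity between the two phases. A prediction for the primordial spectra therefore needs a model of the transition, and the model has to govern the inhomogeneities as well as the background.

Gasperini, Giovannini and Veneziano \cite{GGV,GGV2} supplied such a model by means of a covariant, non-local dilaton potential. For one potential, in three spatial dimensions, they integrated the linear perturbations numerically. They found that the scalar spectrum is as steep as the tensor one, and fitted the coefficients of both. Related conclusions were later reached for other regular bounces \cite{Bozza}. Giovannini \cite{Gio} then noticed that the squared sound speed of that solution is negative near the bounce, so that short waves grow at a rate proportional to their wavenumber. More recent duality-invariant bounces rest on all-order $\alpha'$ corrections \cite{HZ,GV23}, but the action they use is defined for homogeneous fields only.

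Outside string cosmology, a bounce can be driven by a cuscuton, a scalar whose field equation is a constraint \cite{cusc,Boruah}. Such bounces have no ghost or gradient instability \cite{Boruah,QY} and give blue spectra \cite{Kim}. They have been studied at cubic order \cite{DGQ} and with homogeneous anisotropy \cite{Saka}. Afshordi and Giesel \cite{AG} have recently obtained in this way the background of loop quantum cosmology, which had been applied to the pre-big bang in the Einstein frame in \cite{DMS}. These models do not implement string duality. Large inhomogeneities, in turn, have been followed through a bounce numerically, with a ghost field \cite{Xue}, or analytically, with junction conditions imposed on a singular hypersurface \cite{LLV}. We know of no proof that they cross a smooth bounce generated by the field equations.

In this letter we couple a cuscuton to the duality-invariant volume element of the string frame. This coupling retains the backgrounds of \cite{GGV}, removes their instability, and makes the equations simple enough for the perturbations to be controlled analytically, also at large amplitude. We begin with the action and its homogeneous solutions. We next treat tensor and scalar fluctuations at all wavelengths, then plane waves of arbitrary size, and end with a summary.

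Let us first see why the instability cannot be cured by another choice of non-local potential $V(\vpb)$. The sound speed found in \cite{GGV} is $C_s^2=1+\dot\vp^{-2}\pa V/\pa\vpb$. With the Einstein-frame background equations given there, this becomes
\begin{equation}
C_s^2\left(\frac{d\vp}{dt_E}\right)^2=-4\,\frac{dH_E}{dt_E}.
\end{equation}
The pre-big bang branch has $H_E<0$ and the post-big bang branch has $H_E>0$. Every regular solution joining them thus has $C_s^2<0$ on some interval. This is an instance of the known link between gradient instabilities and violations of the null energy condition \cite{Dub}.

We consider instead, in $d\geq3$ spatial dimensions and with signature $(-+\dots+)$, the string-frame action
\begin{equation}
S=\frac{1}{2\lambda_{\rm s}^{d-1}}\int d^{d+1}x\sqrt{-g}\,e^{-\vp}
\left[R+(\nabla\vp)^2+W-\tfrac14W_T^2+(W_{TT}-2)X\right].
\label{action}
\end{equation}
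Here $T$ is a scalar with timelike gradient, $X=\sqrt{-(\nabla T)^2}$, and $W=W(T)$. A subscript $T$, and later $u$ or $z$, denotes a derivative. For $W=(T-{\rm const})^2$ the new terms vanish. For homogeneous fields they involve the spatial metric $q_{ij}$ and the dilaton only through $e^{-\vpb}=\sqrt q\,e^{-\vp}$, so the $O(d,d)$ symmetry \cite{MV} is preserved.

Throughout the paper $W=\Ga^2$, where $\Ga$ is smooth on an interval $[0,T_1]$, positive inside it and zero at its ends, and
\begin{equation}
\vt\equiv-\Ga_T,\qquad \vt(0)=-1,\qquad \vt(T_1)=1,\qquad |\vt|<1\ \ {\rm for}\ \ 0<T<T_1 .
\label{class}
\end{equation}
We also assume that $W_{TT}\neq2$ on a dense set. The function $\Ga$ is otherwise arbitrary.

Set $n_\mu=-\nabla_\mu T/X$ and $\theta=e^{\vp}\nabla_\mu(e^{-\vp}n^\mu)$. Varying the metric at fixed $\sqrt{-g}\,e^{-\vp}$, then $\vp$, then $T$, we find
\begin{align}
&R_{\mu\nu}+\nabla_\mu\nabla_\nu\vp=\tfrac12(W_{TT}-2)X\,n_\mu n_\nu,\label{E1}\\
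&R+2\nabla^2\vp-(\nabla\vp)^2+W-\tfrac14W_T^2+(W_{TT}-2)X=0,\label{E2}\\
&(W_{TT}-2)\left(\theta+\tfrac12W_T\right)=0.\label{E3}
\end{align}
We use $T$ as time, with lapse $N=1/X$ and zero shift. Let $D=N^{-1}\pa_T$ and $K_{ij}=\frac12Dq_{ij}$, and let hats refer to $q_{ij}$. The Gauss--Codazzi decomposition gives
\begin{align}
&\theta\equiv K^i_i-D\vp=\vt\Ga,\label{A1}\\
&K_{ij}K^{ij}=W+\hat R+2\hn^2\vp-(\hn\vp)^2,\qquad \hn_j(e^{-\vp}K^j_i)=0,\label{A2}\\
&DK^i_j+\theta K^i_j+\hat R^i_j+\hn^i\hn_j\vp=N^{-1}\hn^i\hn_jN,\label{A3}\\
&-e^{\vp}\hn_i(e^{-\vp}\hn^iN)+K_{ij}K^{ij}N=1.\label{A4}
\end{align}
Equation (\ref{A1}) is (\ref{E3}). The first of (\ref{A2}) is (\ref{E2}) plus twice the $nn$ component of (\ref{E1}). The remaining three are the $ni$, $ij$ and $nn$ components of (\ref{E1}), simplified with (\ref{A1}). Note that $W_{TT}$ has cancelled, and that the operator in (\ref{A4}) is positive.

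All our calculations concern fields depending on $T$ and on one coordinate $x$,
\begin{equation}
ds^2=-N^2dT^2+e^{2b}dx^2+\sum_{A=1}^{d-1}e^{2\sigma_A}dy_A^2,\qquad \Phi\equiv\vp-\sum_A\sigma_A .
\label{plane}
\end{equation}
A prime will stand for $\pa_l=e^{-b}\pa_x$. We define $K=Db$, $F=\Phi'$, $v=N'/N$, and the $(d-1)$-vectors $\Pi=D\sigma$ and $S=\sigma'$. Equation (\ref{A1}) reads $D\Phi=K-\theta$, while (\ref{A2}) and (\ref{A4}) become
\begin{align}
&C_1\equiv K'-FK-S\cdot\Pi=0,\qquad
C_2\equiv F'-\tfrac12(F^2+K^2+S^2+\Pi^2-W)=0,\label{con}\\
&-N''+FN'+(K^2+\Pi^2)N=1.\label{lapse}
\end{align}
The evolution equations follow from (\ref{A3}) and from the commutator $D(Y')=(DY)'+vDY-KY'$. After eliminating $K'$, $F'$ and $N''$, they are
\begin{align}
&D\Pi=S'-\theta\Pi+(v-F)S,\qquad DS=\Pi'+v\Pi-KS,\label{ev1}\\
&DK=Fv-\theta K-N^{-1}+\tfrac12(K^2+\Pi^2+S^2-F^2+W),\qquad DF=S\cdot\Pi+v(K-\theta).\label{ev2}
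\end{align}

The homogeneous, spatially flat solutions are immediate. They have $N=1/W$, so the cosmic time $t=\int dT/W$ covers the real line. In terms of $u=\int dT/\Ga$, which does so too,
\begin{equation}
a_i=e^{\ga_iu},\qquad H_i=\ga_i\Ga,\qquad \sum_i\ga_i^2=1,\qquad e^{\vpb}\propto\Ga .
\label{back}
\end{equation}
All of them have bounded curvature, whatever their anisotropy. Since $\pa_u=\Ga\pa_T$, all $u$-derivatives of $\vt$ are bounded, and as $u\to\pm\infty$
\begin{equation}
\vt=\pm1+O(e^{-|u|}),\qquad \Ga=\Ga_\pm e^{-|u|}\left[1+O(e^{-|u|})\right],
\label{asym}
\end{equation}
with constants $\Ga_\pm>0$. These limits are the low-energy post- and pre-big bang branches.

A given isotropic history $H(t)$ is reproduced by taking $\Ga=\sqrt d\,H$ and $T=\int_{-\infty}^t\Ga^2dt$. The solutions of \cite{GGV} with kinetic-dominated asymptotics are $\Ga=(t_0^{2n}+t^{2n})^{-1/2n}$, and they satisfy our assumptions for $n=1,2,\dots$ The one studied there numerically has $n=1$, that is
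\begin{equation}
\Ga=\frac{\sin t_0T}{t_0}=\frac1{t_0\cosh u},\qquad \vt=\tanh u,\qquad t=t_0\sinh u,\qquad \Ga_\pm=\frac2{t_0}.
\label{example}
\end{equation}
In this case the new terms in (\ref{action}) are $t_0^{-2}\sin^4t_0T-4X\sin^2t_0T$. The same two trigonometric functions appear, without the dilaton, in \cite{AG}.

We now perturb (\ref{back}) with a wave vector $k\neq0$ along a principal axis $x$, whose exponent $\ga$ satisfies $|\ga|<1$. The background has $K=\ga\Ga$ and $\Pi=c\,\Ga\,{\bf e}$, where $c=\sqrt{1-\ga^2}$ and ${\bf e}$ is a constant unit vector. In the isotropic case $\ga=1/\sqrt d$, and every scalar or tensor mode can be put in the form (\ref{plane}). Vector modes are then pure gauge, by the second of (\ref{A2}).

Tensor modes are the components $h$ of $\da\sigma$ orthogonal to ${\bf e}$. From (\ref{ev1}),
\begin{equation}
h_{uu}+\om^2h=0,\qquad \om=\frac{k\,e^{-\ga u}}{\Ga},\qquad \frac{\om_u}{\om}=\vt-\ga ,
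\label{tensor}
\end{equation}
which is also the tensor equation of \cite{GGV}. For a real solution, the amplitude $\cA=(\om h+ih_u)/\sqrt{2\om}$ obeys
\begin{equation}
\cA_u=-i\Omega\cA+m\cA^*,
\label{amp}
\end{equation}
with $\Omega=\om$ and $m=(\vt-\ga)/2$. The limits of $\cA\exp(i\int\Omega\,du)$ at $u=\mp\infty$ are related by $\cA_{\rm out}=\alpha\cA_{\rm in}+\beta\cA_{\rm in}^*$, and $|\beta|^2$ is the number of quanta produced from the vacuum. Equation (\ref{amp}) implies $|\alpha|^2-|\beta|^2=1$ and $|\alpha|+|\beta|\leq\exp\int|m|\,du$.

At large $k$ we use the standard adiabatic iteration \cite{Berry}. Call a function of order $j$ if it and each of its $u$-derivatives are $O(\om^{-j})$ at large $\om$, uniformly in $k$. Suppose that $\Omega-\om$ is of order $1$ and $m$ is of order $j\geq0$. The substitution
\begin{equation}
\cA=\frac{\tilde\cA+\xi\tilde\cA^*}{\sqrt{1-|\xi|^2}},\qquad \xi=\frac{m}{2i\Omega},
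\qquad{\rm gives}\qquad \tilde m=-\frac{\xi_u+m^*\xi^2}{1-|\xi|^2}.
\end{equation}
The new equation has the form (\ref{amp}), with $\tilde m$ of order $j+1$ and $\tilde\Omega-\om$ of order $1$. By (\ref{asym}), $\om\geq{\rm const}\cdot k\,e^{(1-|\ga|)|u|}$, so the substitution tends to the identity as $|u|\to\infty$. One step, taken at large $|u|$, shows that $\beta$ exists and is bounded on compact intervals of $k>0$. At large $k$ we can take $j$ steps on the whole $u$-axis, and obtain
\begin{equation}
\beta=O(k^{-j})\quad\hbox{for every }j,\qquad k\to\infty .
\label{UV}
\end{equation}

At small $k$ we cut the axis at $\pm u_k$, with $u_k=\frac13\ln(1/k)$ in units $T_1=1$, and write $p_\pm=1\mp\ga$. For $u\geq u_k$ we define $z$ and $g$ by
\begin{equation}
z=\frac{\om(u_k)}{p_+}+\int_{u_k}^u\om\,du,\qquad \om=p_+z\,e^{2g}.
\end{equation}
Then $g(u_k)=0$ and $2g_u=\vt-1-p_+(e^{2g}-1)$. Since $g$ and $e^{2g}-1$ have the same sign, $p_+\int|e^{2g}-1|\,du\leq\int|\vt-1|\,du$. Hence $\int|g_u|\,du\leq\int|\vt-1|\,du=O(k^{1/3})$. The variables $h_1=e^gh$ and $h_2=e^{-g}h_u$ satisfy exactly
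\begin{equation}
\frac{dh_1}{dz}=\frac{h_2}{p_+z}+g_zh_1,\qquad \frac{dh_2}{dz}=-p_+zh_1-g_zh_2 .
\label{bessel}
\end{equation}
Without $g_z$ this is Bessel's equation of index zero, whose normalized positive-frequency solution is $B=\sqrt{\pi/4p_+}\,H_0^{(2)}(z)$. Expand the exact solution on $B$ and $B^*$ by variation of constants. The coefficients evolve in $z$ with a matrix bounded by ${\rm const}\cdot|g_z||B||zB_z|\leq{\rm const}\cdot|g_z|\ln(1/k)$. By Gronwall's inequality they change by $O(k^{1/3}\ln k)$ on the whole half-line. The region $u\leq-u_k$ is treated in the same way, with $p_-$ and $H_0^{(1)}$.

In the central region $\om^2=O(k^{2/3})$, because $p_\pm<2$, so the solutions are approximately linear in $u$. Expanding the Hankel functions at small argument, we find there
\begin{equation}
h^{\rm in}\simeq\sqrt{\frac{\pi}{4p_-}}\left[1-\frac{2ip_-}{\pi}(u+L_-)\right],\qquad
h^{\rm out}\simeq\sqrt{\frac{\pi}{4p_+}}\left[1-\frac{2ip_+}{\pi}(u-L_+)\right].
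\label{inout}
\end{equation}
Here $p_\pm L_\pm=\ln(2p_\pm\Ga_\pm/k)-\ga_{\rm E}$, with $\ga_{\rm E}$ Euler's constant. The errors in these functions and in their derivatives are at most $k^{1/3}$ times a power of $\ln(1/k)$. The modulus of their Wronskian is $|\beta|$, so
\begin{equation}
|\beta_{\rm t}|\simeq\left|\frac{i\ga}{c}-\frac c\pi(L_++L_-)\right|,
\label{wr}
\end{equation}
with an error of the same kind. We conclude that, {\em for every bounce in the class (\ref{class})},
\begin{align}
&|\beta_{\rm t}|^2=\frac1{1-\ga^2}\left[\ga^2+\frac4{\pi^2}\ln^2\frac{k_1}{k}\right]+O(k^{1/4}),\qquad k\to0,\label{betaT}\\
&k_1=2e^{-\ga_{\rm E}}(p_+\Ga_+)^{p_-/2}(p_-\Ga_-)^{p_+/2}.
\end{align}
The shape of the bounce enters only through the scale $k_1$.

For the solution (\ref{example}) in $d=3$, this is $|\beta_{\rm t}|^2\simeq\frac12+\frac6{\pi^2}\ln^2(k_1/k)$ with $k_1\simeq1.254/t_0$. The coefficient of the squared logarithm, which was fitted as $0.46$ in \cite{GGV}, is thus $6/\pi^2\simeq0.61$. Over a finite range of $k$ the other fitted parameters make up the difference. At $kt_0=10^{-2}$ and $10^{-3}$ the published fit, $0.46\ln^2(kt_0/6.68)-4.84$, takes the values $14.6$ and $30.8$, while our formula gives $14.7$ and $31.4$.

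We turn to the scalar mode, for which the action (\ref{action}) differs from that of \cite{GGV}. On the slices of constant $T$ we set
\begin{equation}
\da\sigma=s\,{\bf e},\qquad \da\Phi=f,\qquad \da N=\nu/W,\qquad \da K=\Ga\kappa_1,\qquad \da\Pi=\Ga\kappa_2\,{\bf e}.
\end{equation}
Equations (\ref{con}) and (\ref{lapse}) become algebraic:
\begin{equation}
\kappa_1=\ga f+cs,\qquad \ga\kappa_1+c\kappa_2=-\om^2f,\qquad \nu=\frac{2\om^2f}{1+\om^2}.
\label{alg}
\end{equation}
The relations $D\sigma=\Pi$ and $D\Phi=K-\theta$ give
\begin{equation}
s_u=\kappa_2+c\nu,\qquad f_u=\kappa_1+(\ga-\vt)\nu .
\label{sf}
\end{equation}
The linearized equations for $\Pi$ and $K$ are $(\kappa_2)_u=-c\vt\nu-\om^2s$ and $(\kappa_1)_u=(1-\ga\vt)\nu-\om^2f$. Both follow by differentiating (\ref{alg}) and using (\ref{sf}). Finally $\da b$ is obtained from $(\da b)_u=\kappa_1+\ga\nu$, up to a change of the coordinate $x$. There is therefore a single scalar degree of freedom.

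Let $w=(1+\om^2)f/c$. Equations (\ref{alg}) and (\ref{sf}) reduce to
\begin{equation}
w_u=\ga w+(1+\om^2)s,\qquad
s_u=-\ga s-\left[\frac{\om^2+\ga^2}{1+\om^2}-\frac{2c^2\om^2}{(1+\om^2)^2}\right]w .
\end{equation}
Eliminating $s$, we get
\begin{equation}
\left(\frac{w_u}{1+\om^2}\right)_u+\frac{\om^2}{1+\om^2}\left[1-\frac{2(1-\ga\vt)}{1+\om^2}\right]w=0 .
\label{master}
\end{equation}
This equation is regular for all $k$ and at all times, including the instant $\vt=\ga$ at which the isotropic Einstein-frame scale factor bounces. Short waves travel at the speed of light.

To fix the sign and normalization of the kinetic term, let $\rho=e^{b-\Phi}$. Up to total derivatives, the velocity-dependent part of the Lagrangian is $N\rho\,[K^2+\Pi^2-\theta^2-(W_T-2T)\theta]$, with $\theta=D\ln\rho$. The momenta conjugate to $b$, $\sigma$ and $\rho$ are then $2\rho K$, $2\rho\Pi$ and $2T$, where we have used (\ref{A1}). The last one is unperturbed. Since $\da\rho/\rho=\da b-f$ and $\kappa_1-\ga f=cs$, the variable $\da b$ drops out of the symplectic form, which is
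\begin{equation}
2\rho\Ga\left[h_u\wedge h+(\kappa_2-cf)\wedge s\right]=2\rho\Ga\left[h_u\wedge h+\frac{w_u\wedge w}{1+\om^2}\right].
\end{equation}
In the last step we used $\kappa_2-cf=-\ga s-w$. The factor $\rho\Ga$ is a positive constant, so the scalar is not a ghost at any wavelength.

The scalar amplitude normalized like the tensor one is $\cA=(\om w+iw_u)/\sqrt{2\om(1+\om^2)}$. By (\ref{master}) it obeys (\ref{amp}), with
\begin{equation}
\Omega=\om-\frac{(1-\ga\vt)\,\om}{1+\om^2},\qquad
m=\frac{(\vt-\ga)(1-\om^2)+2i(1-\ga\vt)\,\om}{2(1+\om^2)} .
\end{equation}
Because $(1-\om^2)^2+4\om^2=(1+\om^2)^2$ and $|\vt|\leq1$, we obtain, {\em for scalar and tensor modes, for all $k$ and at all times},
\begin{equation}
\left|\frac{d\ln|\cA|}{du}\right|\leq|m|\leq\frac{1+|\ga|}2 .
\label{bound}
\end{equation}
For $\ga>0$ the right-hand side is the value of $|m|$ for gravitons in the low-energy pre-big bang phase. The bounce thus introduces no faster growth rate at any scale. Moreover $m$ is of order $0$ and $\Omega-\om$ is of order $1$, so (\ref{UV}) holds for scalars too.

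For the large-scale spectrum we introduce two canonical pairs, labelled by $\eta=\pm1$:
\begin{equation}
Q_\eta=\frac{w_u+\eta w}{1+\om^2}=s+\frac{cf}{\eta-\ga},\qquad P_\eta=\eta Q_\eta-w .
\label{QP}
\end{equation}
The combination $(\om Q_\eta+iP_\eta)/\sqrt{2\om}$ equals $\cA$ times the phase $(\eta-i\om)/\sqrt{1+\om^2}$, so either pair may be used to count quanta. In these variables (\ref{master}) is equivalent to Hamilton's equations for
\begin{equation}
{\cal H}_\eta=\frac12\left[P_\eta^2+\om^2Q_\eta^2+\epsilon_\eta\,(P_\eta-\eta Q_\eta)^2\right],\qquad
\epsilon_\eta=\frac{2(\eta+\ga)(\vt-\eta)\,\om^2}{(1+\om^2)^2}.
\label{ham}
\end{equation}
This is the tensor Hamiltonian plus one term, which is small when $\om\ll1$, when $\om\gg1$, and when $\vt\simeq\eta$.

We use $\eta=-1$ for $u<0$ and $\eta=+1$ for $u>0$, and repeat the derivation of (\ref{inout}) with $(Q_\eta,P_\eta)$ in place of $(h,h_u)$. In the central region $\epsilon_\eta=O(k^{2/3})$. In the outer regions $(|B|+|zB_z|)^2\leq{\rm const}\cdot(\ln^2k+\om)$, so the new term contributes to the Gronwall estimate at most
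\begin{equation}
{\rm const}\int_{|u|>u_k}e^{-|u|}\,\frac{\om^2(\ln^2k+\om)}{(1+\om^2)^2}\,du=O(k^{1/3}\ln^2k).
\end{equation}
Thus (\ref{inout}) holds for $Q_-^{\rm in}$ and $Q_+^{\rm out}$. It remains to change variables at $u=0$, where $\om=O(k)$. From (\ref{QP}), $Q_+-Q_-=2w/(1+\om^2)$ and $w=Q_+-P_+=-Q_--P_-$. Up to relative corrections $O(k^2)$,
\begin{equation}
Q_+=-(Q_-+2P_-),\qquad P_+=-P_- .
\end{equation}
On a linear function of $u$ this acts, apart from a sign, as the translation $u\to u+2$. It replaces $L_-$ by $L_-+2$ in (\ref{wr}). Since $L_++L_-=(2/c^2)\ln(k_1/k)$, we find that, {\em for every bounce in the class (\ref{class})},
\begin{equation}
|\beta_{\rm s}|^2=\frac1{1-\ga^2}\left[\ga^2+\frac4{\pi^2}\ln^2\frac{k_2}{k}\right]+O(k^{1/4}),\qquad k_2=e^{1-\ga^2}k_1 .
\label{betaS}
\end{equation}
The ratio $k_2/k_1$ does not depend on $W$.

Let us express this result through the curvature perturbation on uniform-dilaton slices. In the isotropic case $\da\sigma_A=s/\sqrt{d-1}$ and $\da\vp=f+\sqrt{d-1}\,s$, so that
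\begin{equation}
{\cal R}=\da\sigma_A-\frac H{\dot\vp}\,\da\vp=-\frac{(\vt-\ga)s+cf}{\sqrt{d(d-1)}\,(1-\ga\vt)} .
\end{equation}
This is regular throughout, and approaches $-Q_+/\sqrt{d(d-1)}$ at late times. Each tensor polarization contributes $4h^2$ to $h_{ij}h_{ij}$, where $q_{ij}=a^2(\da_{ij}+h_{ij})$. After re-entry, the mean squares of the mode functions $h$ and $Q_+$ over an oscillation are $(1+2|\beta|^2)/2\om$. In $d=3$ both power spectra therefore behave as $k^2\ln^2k$ at small $k$, and their ratio is
\begin{equation}
r(k)=48\,\frac{1+2|\beta_{\rm t}|^2}{1+2|\beta_{\rm s}|^2}
=48\,\frac{\pi^2+6\ln^2(k_1/k)}{\pi^2+6\left[\ln(k_1/k)+\frac23\right]^2}+O(k^{1/4}).
\label{ratio}
\end{equation}
The first equality holds for all $k$. It shows that $r\to48$ both for $k\to0$ and, by (\ref{UV}), for $k\to\infty$. As the $\beta$'s are locally bounded, $r$ lies between two positive constants over the whole spectrum.

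We now drop the linear approximation. Take $x$ periodic, let $\ell=\oint dl$ be the proper length of the circle, and let ${\cal V}=\oint e^{-\Phi}dl$. By (\ref{ev1}), $\pa_T(\rho\Pi)=\pa_x(Ne^{-\Phi}S)$, so the vector $J=\oint e^{-\Phi}\Pi\,dl$ is conserved. It is non-zero for the backgrounds perturbed above. We shall prove the following statement.

{\em Consider smooth data of the form (\ref{plane}) at some $T_0\in(0,T_1)$, satisfying the constraints (\ref{con}), with $J\neq0$. They determine a unique smooth solution of this form on the whole interval $0<T<T_1$. On every slice}
\begin{equation}
|K|+|F|\leq\Ga,\qquad |v|\leq4\Ga,\qquad N\geq\frac1{12W},\qquad
\frac1\ell\oint\left(K^2+\Pi^2+S^2+F^2\right)dl=W .
\label{NL}
\end{equation}

No smallness is assumed. For example, take $F=0$, $K=\ga\Ga$, any periodic $\sigma_1$ with $|\sigma_1'|<c\Ga$, and $\Pi_2=(c^2W-\sigma_1'^2)^{1/2}$, with the other components of $\sigma$ and $\Pi$ equal to zero. These data solve (\ref{con}), and on a long enough circle the oscillation of $\sigma_1$ is as large as we wish.

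We begin with local existence. If $K^2+\Pi^2$ is not identically zero, the maximum principle shows that (\ref{lapse}) has a unique solution, and that it is positive. Written as a first-order system in $x$ for $(N,N')$, this equation contains no derivatives of $U=(b,F,K,\Pi,S)$. So $N$ and $v$ are one derivative smoother than $U$, and depend on it in a locally Lipschitz way. Equations (\ref{ev1}), (\ref{ev2}) and $Db=K$ form a symmetric hyperbolic system for $U$. The usual iteration in Sobolev spaces \cite{Taylor} therefore loses no derivatives, and gives a unique smooth solution for a short time. Using the commutator, (\ref{lapse}) and $DW=-2\theta/N$, one finds
\begin{equation}
DC_1=-\theta C_1+(v-F)C_2,\qquad DC_2=vC_1-KC_2 ,
\end{equation}
so the constraints are preserved. Integrating $D\Phi=K-\theta$ and $D\sigma=\Pi$ then preserves $\Phi'=F$ and $\sigma'=S$, and yields a solution of (\ref{A1})--(\ref{A4}).

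Next we prove (\ref{NL}) wherever the solution exists. The last relation is the integral of $C_2=0$. For the first we use a device of Malec and \'O Murchadha \cite{MOM}, applied to cosmological spacetimes by Rendall \cite{Rendall}. The constraints combine into
\begin{equation}
2(F\pm K)'=(F\pm K)^2+(S\pm\Pi)^2-W .
\end{equation}
The left-hand side vanishes at the maximum and at the minimum of $F\pm K$. Hence $|F\pm K|\leq\Ga$ everywhere. The same device applies to $Z=v-2F$, for which (\ref{con}) and (\ref{lapse}) give
\begin{equation}
Z'=W-S^2-N^{-1}-\tfrac14(Z^2+3v^2).
\end{equation}
Thus $|Z|\leq2\Ga$, and $|v|\leq4\Ga$. Now integrate $N^{-1}\leq W-Z'$ over an interval of proper length $1/\Ga$ centred at any point $x_0$, unwrapping the circle if necessary. The right-hand side gives at most $5\Ga$. Since $|v|\leq4\Ga$, the left-hand side gives at least $(1-e^{-2})/[2\Ga N(x_0)]$. This proves $N\geq1/(12W)$.

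The main step is an upper bound on the lapse. Suppose that the solution, evolved in either direction from $T_0$, ceases to exist at some $T_*\in(0,T_1)$. On the interval $I$ between $T_0$ and $T_*$, both $\Ga$ and $\Ga-|\theta|=\Ga(1-|\vt|)$ have positive lower bounds. Let $\overline K=\ell^{-1}\oint K\,dl$, and let $\langle Y\rangle={\cal V}^{-1}\oint e^{-\Phi}Y\,dl$ for any $Y$. We use the equation for $DK$, integrate the term $FN'$ by parts, and eliminate $F'$ with $C_2=0$. This gives
\begin{align}
\frac d{dT}\oint K\,dl&=\oint N\left(W-F^2+K^2-\theta K\right)dl-\ell,\\
\frac d{dT}\oint e^{-\Phi}K\,dl&={\cal V}\left(W\langle N\rangle-1\right).
\end{align}
We also have $\ell_T=\oint NK\,dl$ and ${\cal V}_T=\theta\langle N\rangle{\cal V}$. The first of (\ref{NL}) implies $W-F^2+K^2\geq2\Ga|K|$, as well as $|\overline K|\leq\Ga$ and $|\langle K\rangle|\leq\Ga$. Therefore
\begin{align}
\frac d{dT}\left(T+\overline K\right)&=\frac1\ell\oint N\left[W-F^2+K^2-(\theta+\overline K)K\right]dl\ \geq\ (\Ga-|\theta|)\,\frac{|\ell_T|}{\ell},\label{mon1}\\
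\frac d{dT}\left(T+\langle K\rangle\right)&=\langle N\rangle\left(W-\theta\langle K\rangle\right)\ \geq\ \Ga(\Ga-|\theta|)\,\langle N\rangle .\label{mon2}
\end{align}
The two quantities differentiated on the left are bounded. By (\ref{mon1}), $\ln\ell$ is then bounded on $I$. By (\ref{mon2}), $\int_I\langle N\rangle\,dT$ is finite. The bound on $v$ gives $\max N\leq e^{2\Ga\ell}\min N$ on each slice, and hence
\begin{equation}
\int_I\max_xN\,dT<\infty .
\label{finite}
\end{equation}
It follows that $b$, $\Phi$ and $\ln{\cal V}$ are bounded on $I$. Multiplying (\ref{lapse}) by $e^{-\Phi}$ and integrating, we get $\langle N(K^2+\Pi^2)\rangle=1$. Thus $\min N\leq|\langle\Pi\rangle|^{-2}={\cal V}^2/|J|^2$, and $N$ itself is bounded on $I$.

Finally, (\ref{ev1}) can be written as
\begin{equation}
(D\mp\pa_l)(\Pi\pm S)=(-\theta\pm v)\Pi+(v-F\mp K)S .
\label{char}
\end{equation}
The coefficients are bounded by (\ref{NL}). Gronwall's inequality along the light rays then bounds $\Pi$ and $S$ on $I$. Higher derivatives follow by induction. If $U$, $N$ and $v$ have $j$ bounded $x$-derivatives, then (\ref{con}) and (\ref{lapse}) bound $j+1$ derivatives of $F$, $K$, $N$ and $v$. The equation $b_T=NK$ does the same for $b$. Differentiating (\ref{char}) $j+1$ times then gives linear transport equations, with bounded coefficients and sources, for $\pa_x^{j+1}(\Pi\pm S)$. The solution therefore extends smoothly to $T_*$. There $J$ is still non-zero, so local existence continues it further. This contradicts the definition of $T_*$ and completes the proof.

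Each of these solutions bounces. The volume element $\sqrt q\,e^{-\vp}$ changes at the rate $\theta=\vt\Ga$, so at every point it contracts at early times and expands at late times. By the last of (\ref{NL}), the mean square of the velocities and gradients follows exactly the curve $W(T)$ of the homogeneous solution. Since $N\geq1/(12W)$ and $W$ has double zeros at the ends, every observer at rest in the slices has an infinite proper time to the past and to the future.

Our results can be summarized as follows:
\begin{itemize}
\item The local action (\ref{action}) is duality invariant and reproduces the regular backgrounds of \cite{GGV}. Its linear spectrum contains only the graviton and one scalar.
\item The non-local model has a gradient instability whenever it joins the pre- and post-big bang branches. The present model has neither this instability nor a ghost, and obeys the wavelength-independent bound (\ref{bound}).
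\item Particle production falls faster than any power of $k$ at short wavelengths, so the total energy of the produced quanta is finite.
\item The large-scale Bogoliubov coefficients are given by (\ref{betaT}) and (\ref{betaS}), in any dimension $d\geq3$ and for any function $\Ga$ in the class (\ref{class}).
\item In the isotropic $d=3$ case, $k_2/k_1=e^{2/3}$, and the tensor-to-scalar ratio tends to $48$ at both ends of the spectrum.
\item Polarized plane waves of any amplitude, with $J\neq0$, cross the bounce smoothly and satisfy the bounds (\ref{NL}), which do not depend on the initial data.
\end{itemize}

Like the non-local potential, the action (\ref{action}) is a model and has not been derived from string theory. It has a preferred foliation, on which the lapse obeys an elliptic equation, and it contains neither an ekpyrotic potential nor a mechanism to stabilize the dilaton. We have not treated non-linear data without plane symmetry, or the geodesic completeness of the inhomogeneous solutions. Within these limits, the conclusion that \cite{GGV} drew from one numerical example is now proved for an infinite-dimensional family of stable bounces: no choice of the transition makes the adiabatic scalar spectrum asymptotically flatter than the tensor one.

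\end{document}
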